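\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Mat}{\mathbb{M}}
\newcommand{\Bd}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Hulanicki's theorem for group actions]{Von Neumann algebras, ultrapowers, and Hulanicki's theorem for group actions}
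\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hulanicki's theorem says that a discrete group is amenable exactly when its maximal and reduced $C^*$-algebras agree. We extend it to actions on arbitrary von Neumann algebras: if the maximal and reduced $C^*$-crossed products agree, then the action is amenable, and the converse holds for exact groups. We deduce that an action of any discrete group on a unital $C^*$-algebra $A$ is amenable if and only if the two crossed products of $A^{**}$ agree, if and only if those of an ultrapower of $A$ agree. No commutativity, nuclearity or separability is assumed. The main tools are a random construction of forests in non-amenable actions, and the Haagerup--St\o rmer theorem on unitary orbits of normal states.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An action of a discrete group $G$ on a $C^*$-algebra $A$ has \emph{weak containment} if $A\rtimes_{\max}G=A\rtimes_rG$. Our subject is how far this equality characterizes amenability of the action. The background is as follows:
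\begin{itemize}
\item Hulanicki \cite{Hu} settled the case $A=\C$, and Anantharaman-Delaroche \cite{AD87} showed that amenable actions always have weak containment.
\item Matsumura \cite{Ma} proved the converse for exact $G$ and unital commutative $A$. For unital nuclear $A$, he deduced amenability from weak containment for $A\otimes A^{\op}$.
\item Buss, Echterhoff and Willett \cite[Theorems 5.2 and 5.3]{BEW} showed that for commutative $A$ and any $G$, weak containment for $A^{**}$ implies amenability of $A$. Their noncommutative version \cite[Theorem 5.8]{BEW} assumes exactness, and replaces $A$ by $A\otimes_{\max}A^{\op}$, or $A^{**}$ by the von Neumann algebra that it generates together with its commutant in standard form.
\item The same authors later found a non-amenable action of the Lie group $PSL(2,\C)$ on the compact operators that has weak containment \cite{BEW2}. Willett \cite{Wi} had earlier found a counterexample among groupoids.
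\item Deng and Tian \cite{DT}, and Fu, Li and Zhang \cite{FLZ}, recently proved that weak containment for uniform Roe algebras is equivalent to property A.
\end{itemize}
The noncommutative results above all adjoin the opposite algebra, with its $G$-action. The reason is that weak containment gives information on commutants of representations, whereas amenability is a property of the centre of $A^{**}$; adjoining $A^{\op}$ turns a commutant into that centre.

We show that \emph{weak containment for a von Neumann algebra implies amenability of the action, for every discrete group and every von Neumann algebra}. In particular, a non-amenable group never acts with weak containment on a factor. For unital $C^*$-algebras and arbitrary discrete groups we obtain
\[
A\text{ is amenable}\iff A^{**}\rtimes_{\max}G=A^{**}\rtimes_rG\iff A_\U\rtimes_{\max}G=A_\U\rtimes_rG,
\]
where $A_\U$ is a norm ultrapower. For exact groups the same holds without a unit. So amenability is precisely the form of weak containment that survives passage to ultrapowers. We make no claim that weak containment for $A$ alone is enough.

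Section \ref{sec:prelim} collects known facts. In Section \ref{sec:local} we consider functionals that are positive only on squares of elements supported in a given finite subset of $G$. These become states in an ultraproduct, and we use them to show that weak containment passes from $A_\U$ to $A^{**}$ (Proposition \ref{ultra to bidual}).

Sections \ref{sec:forest} and \ref{sec:HS} contain the main construction. From a non-amenable action on a commutative von Neumann algebra we produce finite labelled graphs that unfold to forests over any prescribed finite subset of $G$ (Proposition \ref{forest}). On a forest one may prescribe commutant unitaries freely along the edges. A theorem of Haagerup and St\o rmer \cite{HS} lets us choose them so as to cancel the action on the noncommutative part of the algebra (Theorem \ref{gap}). This is what replaces the opposite algebra.

The closest precedent for this construction is in \cite{DT,FLZ}, where graphs of large girth and products of signs along short paths give states on maximal Roe algebras. Random labellings of graphs go back to Gromov \cite{Gr}, and the use of percolation to find trees in non-amenable actions to Gaboriau and Lyons \cite{GL}. The additional difficulties here are the lack of an invariant measure on the centre, and the noncommutative coefficients.

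Section \ref{sec:exact} shows that weak containment for $\prod_n\Mat_n(A)$ forces $G$ to be exact (Theorem \ref{exactness}). This is the only place where we use the theorem of \cite{DT,FLZ}, and it is not needed for groups already known to be exact. The main results are Theorems \ref{main W}, \ref{main C} and \ref{main matrix} in Section \ref{sec:main}.

\section{Conventions and known results}\label{sec:prelim}

Throughout, $G$ is a discrete group with identity $1$. A \emph{$G$-algebra} is a $C^*$-algebra with an action of $G$, always written $\alpha$. A \emph{$G$-von Neumann algebra} is a $G$-algebra that is a von Neumann algebra. Its crossed products are the usual $C^*$-algebraic ones, so no normality is asked of covariant representations. The matrix algebras $\Mat_n$, and $\Mat_V$ for a finite set $V$, carry the trivial action. Products, biduals and ultraproducts carry the induced actions. We fix a free ultrafilter $\U$ on $\mathbb N$.

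For a $G$-algebra $B$ and $E\subseteq G$, write $B[E]$ for the space of finite sums $x=\sum_{g\in E}x_gu_g$ with $x_g\in B$. Thus $B[G]$ is the algebraic crossed product, in which $u_gb=\alpha_g(b)u_g$. The following notions are due to Anantharaman-Delaroche \cite{AD79,AD87}.

\begin{definition}
A $G$-von Neumann algebra $M$ is \emph{$W^*$-amenable} if there is an equivariant conditional expectation $\ell^\infty(G,M)\to M$, where $\ell^\infty(G,M)$ has the diagonal action. A $G$-algebra $A$ is \emph{amenable} if $A^{**}$ is $W^*$-amenable.
\end{definition}

A $G$-von Neumann algebra $M$ that is amenable as a $G$-algebra is $W^*$-amenable, being equivariantly isomorphic to a direct summand of $M^{**}$.

\begin{theorem}\label{known}
Let $M$ be a $G$-von Neumann algebra with centre $Z$.
\begin{enumerate}[(i)]
\item $M$ is $W^*$-amenable if and only if $Z$ is \cite[Th\'eor\`eme 3.3]{AD87}.
\item Amenable $G$-algebras have weak containment \cite[Proposition 4.8]{AD87}.
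\item Suppose that $G$ is exact and $M$ is $W^*$-amenable. For every finite $E\subseteq G$ and $\epsilon>0$ there is a finitely supported $\xi\colon G\to Z$ such that
\[
\sum_k\xi(k)^*\xi(k)\le1,\qquad \Big\|1-\sum_k\xi(k)^*\alpha_g(\xi(g^{-1}k))\Big\|<\epsilon\quad(g\in E).
\]
In particular, $M$ is amenable as a $G$-algebra \cite[Proposition 2.7 and Lemma 2.10]{BEW}.
\item If there is a nonzero unital amenable $G$-algebra, then $G$ is exact \cite[Theorem 6.1]{BEW}.\qed
\end{enumerate}
\end{theorem}

\begin{lemma}\label{perm}
Let $B$ be a $G$-algebra with weak containment. Then weak containment also holds for:
\begin{enumerate}[(i)]
\item the restriction of the action to any subgroup;
\item the range of any equivariant conditional expectation on $B$;
\item every equivariant quotient of $B$, if $G$ is exact;
\item any unital $G$-algebra $C$ having a full invariant projection $e$ with $eCe=B$.
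\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii), both the maximal and the reduced crossed product embed in the corresponding crossed product of $B$ by $G$. For the maximal ones, use induced representations in (i), and \cite[Theorem 4.9]{BEW} in (ii). In (iii), both crossed product functors are exact.

For (iv), the composition
$B\rtimes_{\max}G\to e(C\rtimes_{\max}G)e\to B\rtimes_rG$
is injective and the first map is onto. So the kernel $I$ of $C\rtimes_{\max}G\to C\rtimes_rG$ satisfies $eIe=0$. As $e$ is full, $I=0$.
\end{proof}

\section{Local states and ultraproducts}\label{sec:local}

The aim of this section is a criterion for an ultraproduct to fail weak containment. Its first application is the following.

\begin{proposition}\label{ultra to bidual}
If $A_\U$ has weak containment, then so does $A^{**}$.
\end{proposition}

Let $B$ be a $G$-algebra and $F\subseteq G$ a nonempty finite set. Define
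\begin{align*}
\pi_F&\colon B[G]\to\Mat_F(B),&\pi_F(x)&=\big[\alpha_f(x_{f^{-1}f'})\big]_{f,f'\in F},\\
\sigma_F&\colon\Mat_F(B)\to B[G],&\sigma_F(c)&=\sum_{f,f'\in F}u_f^*c_{ff'}u_{f'},
\end{align*}
and put $\|x\|_F=\|\pi_F(x)\|$. The map $\pi_F$ is a compression of a regular representation. Hence $\|x\|_F$ increases with $F$, and its supremum is $\|x\|_r$. Also $\|x_g\|\le\|x\|_F$ if $1,g\in F$. The cone $\sigma_F(\Mat_F(B)_+)$ consists of the finite sums of elements $y^*y$ with $y\in B[F]$.

\begin{definition}
Let $B$ be unital. An \emph{$F$-state} on $B$ is a linear functional $\omega$ on $B[G]$ such that $\omega(1)=1$ and $\omega\circ\sigma_F$ is positive. If $B$ is a von Neumann algebra, $\omega$ is \emph{normal} if $b\mapsto\omega(bu_g)$ is normal for every $g$.
\end{definition}

Testing on positive $2\times2$ matrices shows that whenever $\omega\circ\sigma_F$ is positive,
\begin{equation}\label{bound}
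|\omega(bu_g)|\le\omega(1)\|b\|\qquad(b\in B,\ g\in F^{-1}F).
\end{equation}

\begin{lemma}\label{ultra}
Let $G$ be the increasing union of finite sets $F_n$, let $E\subseteq G$ be finite, and let $\lambda>1$. Suppose that for each $n$ we have a $G$-algebra $B_n$, an element $x_n\in B_n^{**}[E]$, and a normal $F_n$-state $\omega_n$ on $B_n^{**}$, such that
\[
\|x_n\|_{F_n}\le1\quad\text{and}\quad|\omega_n(x_n)|>\lambda.
\]
Then the ultraproduct $\prod_\U B_n$ does not have weak containment.
\end{lemma}

\begin{proof}
Ignoring finitely many $n$, assume $\{1\}\cup E\subseteq F_n$. Then $\pi_{F_n}(B_n[E])$ is a closed subspace of $\Mat_{F_n}(B_n)$, and its weak$^*$ closure in the bidual is $\pi_{F_n}(B_n^{**}[E])$. By Goldstine's theorem and normality of $\omega_n$, we may assume that $x_n\in B_n[E]$.

The coefficients of the $x_n$ are contractions, so they define $x\in(\prod_\U B_n)[E]$. For every finite $F$ we have $\|x\|_F=\lim_\U\|x_n\|_F\le1$. Thus $\|x\|_r\le1$.

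By \eqref{bound}, $\omega=\lim_\U\omega_n$ is a well-defined unital functional on $(\prod_\U B_n^{**})[G]$. It is positive on every $y^*y$, as the support of $y$ eventually lies in $F_n$. The GNS construction gives a covariant representation, whence $\|x\|_{\max}\ge|\omega(x)|\ge\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ultra to bidual}]
Suppose that $M=A^{**}$ fails weak containment. Then there are $x=y^*y\in M[G]$ and $\lambda$ with $\|x\|_r=1<\lambda<\|x\|_{\max}$. Let $E$ be the support of $x$, and let $F\supseteq\{1\}\cup E$ be finite. The element $\lambda-x$ is not positive in $M\rtimes_{\max}G$, so it is not in $\Sigma=\sigma_F(\Mat_F(M)_+)$.

For $c\ge0$, the identity coefficient of $\sigma_F(c)$ is $\sum_f\alpha_f^{-1}(c_{ff})$, which gives $\|c\|\le|F|\,\|\sigma_F(c)_1\|$. By weak$^*$ compactness and the Krein--\v Smulian theorem, $\Sigma$ is weak$^*$ closed in the self-adjoint part of $M[F^{-1}F]$. So there is a normal hermitian functional $\omega$ on $M[F^{-1}F]$ that is nonnegative on $\Sigma$ and has $\omega(\lambda-x)<0$. By \eqref{bound}, $\omega(1)>0$. Rescaling and extending by zero gives a normal $F$-state with $\omega(x)>\lambda$.

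Now let $F$ run through an exhaustion of the subgroup generated by $E$. By Lemma \ref{ultra}, $A_\U$ fails weak containment for that subgroup. By Lemma \ref{perm}(i), it fails for $G$.
\end{proof}

\section{Forests in non-amenable actions}\label{sec:forest}

In this section $Z$ is a commutative $G$-von Neumann algebra that is not $W^*$-amenable. We realize its standard form $L^2(Z)$ as the $L^2$-space of a measure space. Write $\kappa_g$ for the canonical positivity-preserving unitaries that implement the action, and $\kappa$ for the resulting representation of $Z[G]$. Let $X$ be the space of characters of $Z$.

\begin{definition}
A \emph{labelled graph} is a finite directed graph $K$, with vertex set $I$, in which each edge $e$ carries an element $g_e\in G$ and a projection $p_e\in Z$. The edge $e$ goes from $i(e)$ to $j(e)$.

For $\chi\in X$, the \emph{unfolding} $K_\chi$ is the graph on $I\times G$ that has an edge $(e,f)$ from $(i(e),f)$ to $(j(e),fg_e)$ whenever $\chi(\alpha_f(p_e))=1$.
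\end{definition}

Paths, cycles, degrees and girth refer to the underlying undirected graphs. Loops and double edges count as cycles. A path is \emph{reduced} if it never immediately retraces an edge. The projection $K_\chi\to K$ takes reduced paths to reduced paths, and a path in $K$ has at most one lift with a given starting point. Left multiplication by $f$ is an isomorphism $K_{\chi\circ\alpha_f}\to K_\chi$.

\begin{proposition}\label{forest}
Let $t$ be a positive integer. There are a finite set $E\subseteq G$ and a unit vector $h\ge0$ in $L^2(Z)$ with the following property. For every nonempty finite $F\subseteq G$ there are an integer $R\ge1$, a labelled graph $K$ of girth greater than $2R$ with all $g_e\in E$, and numbers $m_i\ge0$ with $\sum_{i\in I}m_i^2=1$, such that:
\begin{enumerate}[(a)]
\item every vertex of every $K_\chi$ has degree at most $128t$;
\item no reduced path in any $K_\chi$ with length in $(R,2R]$ has both ends in $I\times F$;
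\item $\sum_em_{i(e)}m_{j(e)}\langle p_e\kappa_{g_e}h,h\rangle>t/4$;
\item for each edge $e$ there is $r_e\in Z_+$ with $p_e\kappa_{g_e}h=r_eh$.
\end{enumerate}
\end{proposition}

It is essential that $E$ does not depend on $F$. We begin with a form of Kesten's criterion. Results of this kind are known (compare \cite{AD03}), but we include a proof of the version we need.

\begin{lemma}\label{kesten}
For every $\rho>0$ there are a self-adjoint $a\in Z[G]$ with all $a_g\ge0$, and a unit vector $h\ge0$ in $L^2(Z)$, such that
\[
\|a\|_r\le\rho,\qquad\kappa(a)h\le h,\qquad\langle\kappa(a)h,h\rangle>\tfrac12.
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the cone of self-adjoint elements of $Z[G]$ with positive coefficients. We claim that $\|\kappa(a_0)\|>\|a_0\|_r$ for some $a_0\in\mathcal C$. Suppose not. Fix a unit vector $\xi\ge0$ and put $\omega=\langle\kappa(\cdot)\xi,\xi\rangle$. Apply the Hahn--Banach theorem to the sublinear functional
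\[
y\mapsto\inf_{c\in\mathcal C}\big(\|y+c\|_r-\omega(c)\big)
\]
on self-adjoint elements. This gives a hermitian functional $\psi$ on $Z\rtimes_rG$ of norm at most one with $\psi\ge\omega$ on $\mathcal C$. As $Z_+\subseteq\mathcal C$, the functional $\psi$ is a state that agrees with $\omega$ on $Z$.

For $z,k\in Z_+$ with $k$ invertible, the Cauchy--Schwarz inequality gives
\[
2|\psi(zu_g)|\le\psi(zk)+\psi\big(\alpha_g^{-1}(zk^{-1})\big)=\int z\big(k\xi^2+k^{-1}(\kappa_g\xi)^2\big).
\]
Take for $k$ the truncation of $\kappa_g\xi/\xi$ to $[1/n,n]$, with $0/0=1$, and let $n\to\infty$. We get $|\psi(zu_g)|\le\omega(zu_g)$. Since also $\operatorname{Re}\psi(zu_g)\ge\omega(zu_g)$, we have $\psi=\omega$.

Positive vectors span $L^2(Z)$, so $\kappa$ extends to $Z\rtimes_rG$. Extend it further to a unital completely positive map on $\ell^\infty(G,Z)\rtimes_rG$. Both $Z$ and the $u_g$ are in the multiplicative domain. Hence the restriction to $\ell^\infty(G,Z)$ is equivariant and takes values in $Z'=Z$. So $Z$ is $W^*$-amenable, a contradiction. This proves the claim.

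Let $a$ be the positive multiple of $a_0^{2n}$ with $\|\kappa(a)\|=3/4$. For large $n$ we have $\|a\|_r\le\rho$. The operator $T=\sum_{\ell\ge0}\kappa(a)^\ell$ preserves positivity and has norm $4$. So there is $\xi\ge0$ with $\|\xi\|<1/2$ such that $h=T\xi$ is a unit vector. As $\kappa(a)h=h-\xi$, we are done.
\end{proof}

The next proof chooses a graph at random. Its vertices are weighted in proportion to $i^{-1/2}$, as in the embezzling states of van Dam and Hayden \cite{vDH}. These weights absorb the Radon--Nikodym derivatives of the action, much as the Maharam extension does.

\begin{proof}[Proof of Proposition \ref{forest}]
\emph{Step 1: discretization.} Take $a$ and $h$ from Lemma \ref{kesten} with $\rho=1/(16t)$. For each $g$ in the support of $a$, partition the set where $h\cdot\kappa_gh>0$ by the dyadic size of $\kappa_gh/h$, and approximate $a_g$ from below by simple functions. Monotone convergence gives a finite sum
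\[
b=\sum_{\theta\in\Theta}c_\theta p_\theta u_{g_\theta},\qquad b_g\le a_g\ \ (g\in G),\qquad\langle\kappa(b)h,h\rangle>\tfrac12,
\]
where $c_\theta>0$, the $p_\theta\le\supp h$ are projections, and for some numbers $s_\theta>0$,
\begin{equation}\label{ratio}
s_\theta p_\theta h\le p_\theta\kappa_{g_\theta}h\le2s_\theta p_\theta h.
\end{equation}
Put $E=\{g_\theta:\theta\in\Theta\}$ and
\[
d=\sum_\theta c_\theta\Big(s_\theta\,p_\theta u_{g_\theta}+\frac1{2s_\theta}\,u_{g_\theta}^*p_\theta\Big)\in Z[G].
\]
By \eqref{ratio}, each $d_g$ is supported in $\supp h$, and
$d_gh\le(b+b^*)_g\kappa_gh\le2a_g\kappa_gh$.
Summing over $g$ gives $\sum_gd_gh\le2h$. Induction on $\ell$ gives $(d^\ell)_gh\le2^\ell(a^\ell)_g\kappa_gh$. As $\|(a^\ell)_g\|\le\rho^\ell$, we conclude that
\begin{equation}\label{d est}
\sum_gd_g\le2,\qquad\langle(d^\ell)_gh,h\rangle\le(8t)^{-\ell}\quad(g\in G,\ \ell\ge1).
\end{equation}

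Now let $F$ be given. Put $S=(E\cup E^{-1})F^{-1}F$, and choose $R\ge1$ with
\begin{equation}\label{R choice}
2^{1-R}|S|\sum_\theta c_\theta(2s_\theta+s_\theta^{-1})\le\tfrac18.
\end{equation}
Set $\beta=\sum_{\ell=R}^{2R}(4t)^\ell\sum_{g\in S}(d^\ell)_g\in Z_+$. By \eqref{d est}, $\langle\beta h,h\rangle\le2^{1-R}|S|$.

\smallskip
\emph{Step 2: a random graph.} Let $N$ be a large integer, and put
\[
I=\{N,N+1,\dots,N^2\},\qquad L=\sum_{i\in I}\frac1i,\qquad m_i=(Li)^{-1/2}.
\]
A \emph{potential edge} of type $\theta$ is a triple $e=(i,\theta,j)$ with $i\ne j$ in $I$ and $s_\theta^2i\le j\le4s_\theta^2i$. It goes from $i$ to $j$ and carries $g_\theta$ and $p_\theta$. Let $K^0$ be the labelled graph that contains each potential edge independently with probability
\[
q_e=\frac{tc_\theta}{\sqrt{ij}},
\]
which is at most one for large $N$. Using $\sum_{1\le j\le y}j^{-1/2}\le2\sqrt y$, we get
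\begin{equation}\label{sums}
\sum_jq_{(i,\theta,j)}\le4tc_\theta s_\theta,\qquad\sum_iq_{(i,\theta,j)}\le\frac{2tc_\theta}{s_\theta}.
\end{equation}
So the expected number of edges of $K^0_\chi$ joining a given vertex $(i,f)$ to $I\times\{fg\}$ is at most $4t\chi(\alpha_f(d_g))$. In particular, expected degrees in $K^0_\chi$ are at most $8t$.

Call a path in $K^0_\chi$ \emph{plain} if its edges lie over distinct edges of $K^0$. By independence, the expected number of plain paths of length $\ell$ from $(i,f)$ to $I\times\{fg\}$ is at most
\begin{equation}\label{paths}
(4t)^\ell\,\chi\big(\alpha_f((d^\ell)_g)\big).
\end{equation}

\smallskip
\emph{Step 3: deleting edges.} Call an edge $(e,f)$ of $K^0_\chi$ \emph{bad} if one of the following holds:
\begin{enumerate}[(1)]
\item $e$ lies on a cycle of $K^0$ of length at most $2R$;
\item an endpoint of $(e,f)$ meets at least $128t$ other edges of $K^0_\chi$;
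\item an endpoint $(i,f')$ of $(e,f)$ is joined to $I\times f'S$ by a plain path with length in $[R,2R]$ and with no edge over $e$.
\end{enumerate}
For a potential edge $e$, define a projection $p_e\in Z$ by declaring that $\chi(p_e)=1$ exactly when $(e,1)$ is an edge of $K^0_\chi$ and is not bad. This condition involves the values of $\chi$ on only finitely many projections, so it defines a clopen subset of $X$.

Let $K$ consist of the edges $e=(i,\theta,j)$ with $p_e\neq0$, now carrying $g_e=g_\theta$ and $p_e$. Badness is preserved by left multiplication. Hence $K_\chi$ is obtained from $K^0_\chi$ by deleting the bad edges.

By (1), $K$ has girth greater than $2R$. By (2), it satisfies (a). Since $p_e\le p_\theta$, condition (d) follows from \eqref{ratio}. Suppose that a path violates (b). Because of the girth, it is plain. Removing its first edge leaves a plain path with length in $[R,2R]$ that starts at some $(i,f')$ with $f'\in F(E\cup E^{-1})$ and ends in $I\times F\subseteq I\times f'S$. So the first edge is bad by (3), a contradiction. Thus (a), (b) and (d) hold for every outcome.

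\smallskip
\emph{Step 4: enough edges survive.} Fix $e=(i,\theta,j)$ and $\chi$ with $\chi(p_\theta)=1$, and condition on $e\in K^0$. This does not affect the other edges. We estimate the probability that $(e,1)$ is bad.

By \eqref{sums}, expected degrees in $K^0$ are at most a constant $D$ independent of $N$. The expected number of edges between two given vertices is at most $2t\sum_{\theta'}c_{\theta'}/N$. So (1) has probability at most
$\sum_{\ell=2}^{2R}D^{\ell-2}\cdot2t\sum_{\theta'}c_{\theta'}/N$,
which is less than $1/8$ for large $N$. By Markov's inequality, (2) has probability at most $2\cdot8t/(128t)=1/8$. By \eqref{paths}, (3) has probability at most $\chi(\beta+\alpha_{g_\theta}(\beta))$. Therefore
\[
\mathbb E[p_e]\ge q_e\,p_\theta\big(\tfrac34-\beta-\alpha_{g_\theta}(\beta)\big).
\]
By \eqref{ratio}, the error terms satisfy
\[
\big\langle(\beta+\alpha_{g_\theta}(\beta))p_\theta\kappa_{g_\theta}h,h\big\rangle\le(2s_\theta+s_\theta^{-1})\langle\beta h,h\rangle.
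\]
Summing over the potential edges of a fixed type $\theta$, we have
\[
\sum_{(i,\theta,j)}q_{(i,\theta,j)}m_im_j=\frac{tc_\theta}L\sum_{(i,\theta,j)}\frac1{ij}\longrightarrow tc_\theta\log4\qquad(N\to\infty).
\]
Indeed, the sum of $1/j$ is $\log4+O(1/N)$ for each $i$ with $[s_\theta^2i,4s_\theta^2i]\subseteq[N,N^2]$. The other $i$ contribute $O(1)$ to the double sum, and $L\to\infty$.

Together with \eqref{R choice}, these estimates show that the expectation of the sum in (c) has lower limit at least $t\log4\cdot(\frac34\cdot\frac12-\frac18)>t/4$. So (c) holds for some $N$ and some outcome.
\end{proof}

\section{Unitary orbits and noncommutative coefficients}\label{sec:HS}

We now convert the graphs of the last section into local states.

\begin{theorem}\label{gap}
Let $M$ be a $G$-von Neumann algebra that is not $W^*$-amenable. There is a finite $E\subseteq G$ with the following property. For every nonempty finite $F\subseteq G$ and all sufficiently large $k$, there are $x\in\Mat_k(M)[E]$ and a normal $F$-state $\omega$ on $\Mat_k(M)$ with
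\[
\|x\|_F\le1\quad\text{and}\quad|\omega(x)|>2.
\]
\end{theorem}

We need the main theorem of \cite{HS}; see also \cite[Theorem 41]{LSWW}. Recall that the \emph{core} of a von Neumann algebra is its crossed product by a modular automorphism group. We write $w\psi w^*$ for $\psi(w^*\cdot w)$.

\begin{theorem}[Haagerup--St\o rmer]\label{HS thm}
Let $Q$ be a $\sigma$-finite von Neumann algebra. To each $\phi\in Q_*^+$ is associated a normal positive functional $\hat\phi$ on the centre of the core of $Q$. It agrees with $\phi$ on the centre of $Q$, and
\[
\inf\{\|w\psi w^*-\phi\|:w\in Q\text{ unitary}\}=\|\hat\psi-\hat\phi\|
\]
for all $\phi,\psi\in Q_*^+$.\qed
\end{theorem}

\begin{lemma}\label{orbits}
Let $M$ be a von Neumann algebra with centre $Z$. Let $(\phi_e,\psi_e)$ be finitely many pairs in $M_*^+$ with $\phi_e|_Z=\psi_e|_Z$, and let $\delta>0$. Then there are $n$, a state $\tau$ on $\Mat_n$, and unitaries $w_e\in M\otimes\Mat_n$ such that
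\[
\|w_e(\psi_e\otimes\tau)w_e^*-\phi_e\otimes\tau\|<\delta\quad\text{for all }e.
\]
\end{lemma}

\begin{proof}
Cutting down by the join of the supports, we may assume that $M$ has a faithful normal state $\phi_0$. Let $\tau_0$ be the state on $\Mat_3$ with density $\frac16\operatorname{diag}(1,2,3)$. Let $(\mathcal R,\tau_\infty)$ be the infinite tensor power of $(\Mat_3,\tau_0)$, and put $Q=M\bar\otimes\mathcal R$. Use the modular group of $\phi_0\otimes\tau_\infty$ to realize the core of $Q$ inside $M\bar\otimes\mathcal R\bar\otimes\Bd(L^2(\R))$. We claim that its centre is $Z$.

Let $z$ be central in the core. The unitaries in $\mathcal R$ that permute finitely many tensor factors are fixed by the modular group. Their relative commutant in $\mathcal R$ is $\C$, by the usual Hewitt--Savage argument. Hence $z\in M\bar\otimes1\bar\otimes\Bd(L^2(\R))$.

A suitable matrix unit $v\in\Mat_3$ appears in the core as $1\otimes v\otimes\mu_\lambda$, where $\mu_\lambda$ is multiplication by $s\mapsto\lambda^{is}$ and $\lambda$ is $2$ or $3$. So $z$ commutes with $\mu_2$ and $\mu_3$. These implement the dual action on generators of a dense subgroup of $\R$. Therefore $z$ is fixed by the dual action, and lies in the centre of $Q$, which is $Z$. This proves the claim.

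By Theorem \ref{HS thm}, the required inequalities hold with $(\mathcal R,\tau_\infty)$ in place of $(\Mat_n,\tau)$. By Kaplansky's density theorem, the unitaries can be taken in $M\otimes\Mat_3^{\otimes l}$ for some $l$. Now restrict the functionals to this subalgebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The centre $Z$ of $M$ is not $W^*$-amenable. Apply Proposition \ref{forest} with $t=2^{15}$ to get $E$ and $h$, and then, given $F$, to get $R$, $K$ and the $m_i$. The degree bound in (a) is $2^{22}$, and the sum in (c) exceeds $2^{13}$.

\smallskip
\emph{The element.} Let $\phi$ be a normal state on $M$ that extends the vector state of $h$ on $Z$. By (d), the functionals
\[
\phi_e=\phi(r_e^2\,\cdot)\quad\text{and}\quad\psi_e=\phi\big(\alpha_{g_e}^{-1}(p_e\,\cdot)\big)
\]
agree on $Z$. Take $n$, $\tau$ and $w_e$ from Lemma \ref{orbits} for a small $\delta$, and put $P=M\otimes\Mat_n$.

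Represent $P$ in standard form \cite{Ha}, with conjugation $J$ and canonical unitaries $U_g$ implementing the action. Let $\zeta$ be the vector in the positive cone that represents $\phi\otimes\tau$. The vectors $r_e\zeta$ and $w_eJw_eJp_eU_{g_e}\zeta$ lie in the positive cone, and represent $\phi_e\otimes\tau$ and $w_e(\psi_e\otimes\tau)w_e^*$. By the Powers--St\o rmer inequality, they are within $\delta^{1/2}$ of each other. Moreover, $\langle r_e\zeta,\zeta\rangle=\langle p_e\kappa_{g_e}h,h\rangle$. Put $W_e=Jw_eJU_{g_e}$. If $\delta$ is small enough, (c) gives
\begin{equation}\label{value}
\Big|\sum_em_{i(e)}m_{j(e)}\langle p_ew_eW_e\zeta,\zeta\rangle\Big|>2^{13}.
\end{equation}
Writing $\varepsilon_{ij}$ for the matrix units of $\Mat_I$, define
\[
x=\sum_e(\varepsilon_{i(e)j(e)}\otimes p_ew_e)\,u_{g_e}\in\Mat_I(P)[E].
\]

\smallskip
\emph{The functional.} For a path $\gamma$ in $K$ from $i$ to $j$, let $g_\gamma$ and $W_\gamma$ be the ordered products of the $g_e$ and the $W_e$ along $\gamma$, using inverses for edges traversed backwards. As $Jw_eJ\in P'$, the unitary $W_\gamma$ implements $\alpha_{g_\gamma}$ on $P$. Let $p_\gamma\in Z$ be the projection for which $\chi(p_\gamma)=1$ exactly when $\gamma$ lifts to a path in $K_\chi$ starting at $(i,1)$. Then $\gamma$ lifts to a path from $(i,f)$ to $(j,fg_\gamma)$ exactly when $\chi(\alpha_f(p_\gamma))=1$.

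Call a path \emph{short} if it is reduced and has length at most $R$; length zero is allowed. As the girth exceeds $2R$, there is at most one short path from one given vertex of $K$ to another. For $y\in\Mat_I(P)[G]$, set
\[
\omega(y)=\sum_{i,j\in I}\ \sum_{\gamma\colon i\to j\text{ short}}m_im_j\big\langle(y_{g_\gamma})_{ij}\,p_\gamma W_\gamma\zeta,\zeta\big\rangle.
\]
This functional is normal, and $\omega(1)=\sum_im_i^2=1$. The only paths contributing to $\omega(x)$ are the edges themselves, so $|\omega(x)|>2^{13}$ by \eqref{value}.

\smallskip
\emph{Positivity.} Let $V=I\times F$. For $v=(i,f)$ and $v'=(j,f')$ in $V$, put
\[
C_{vv'}=\alpha_f(p_\gamma)U_fW_\gamma U_{f'}^*
\]
if there is a short path $\gamma$ from $i$ to $j$ with $g_\gamma=f^{-1}f'$, and put $C_{vv'}=0$ otherwise. Then $C_{vv'}\in P'$. With $\zeta_{(i,f)}=m_iU_f\zeta$, the definitions give
\[
\omega(\sigma_F(c))=\sum_{v,v'\in V}\langle c_{vv'}C_{vv'}\zeta_{v'},\zeta_v\rangle\qquad\big(c\in\Mat_F(\Mat_I(P))=\Mat_V(P)\big).
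\]
The entrywise product of a positive matrix over $P$ and a positive matrix over $P'$ is positive. So it suffices to show that $C\ge0$.

The projections $\alpha_f(p_\gamma)$, for $f\in F$ and $\gamma$ short, generate a finite-dimensional unital subalgebra of $Z$. Let $z$ be one of its minimal projections, and choose $\chi\in X$ with $\chi(z)=1$. Write $v\sim v'$ if $v$ and $v'$ are joined by a short path in $K_\chi$. This holds exactly when $zC_{vv'}\neq0$.

Suppose that $v\sim v'\sim v''$. Concatenating the two short paths and cancelling retraced edges gives a reduced path from $v$ to $v''$ of length at most $2R$. By (b), it is short. Hence $\sim$ is an equivalence relation on $V$, and within each class
\[
zC_{vv'}C_{v'v''}=zC_{vv''},\qquad zC_{vv'}^*=zC_{v'v}.
\]
On a class with base point $o$ we thus have $zC_{vv'}=(zC_{ov})^*(zC_{ov'})$. So $zC\ge0$ for every $z$, and $\omega$ is an $F$-state.

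\smallskip
\emph{The norm.} Keep $z$ and $\chi$ as above. The matrix $z\pi_F(x)\in\Mat_V(P)$ has a contraction in position $(v,v')$ if $K_\chi$ has an edge from $v$ to $v'$, and is zero elsewhere. The subgraph of $K_\chi$ induced on $V$ is a forest. Indeed, a cycle in it would have length greater than $2R$, and so would contain a reduced path of length $R+1$, contrary to (b).

Choose a root in each tree. Write $z\pi_F(x)=T_1+T_2$, where $T_1$ keeps the entries $(v,v')$ for which $v'$ is the parent of $v$. Each of $T_1$ and $T_2^*$ has at most one nonzero entry in each row and at most $2^{22}$ in each column. So $T_1^*T_1$ and $T_2T_2^*$ are diagonal, with norm at most $2^{22}$. It follows that $\|x\|_F\le2^{12}$.

Thus $2^{-12}x$ and $\omega$ are as required for $k=n|I|$. For larger $k$, place this element in a corner, and compose $\omega$ with the compression to that corner.
\end{proof}

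\section{When does weak containment force exactness?}\label{sec:exact}

Lemma \ref{ultra} and Theorem \ref{gap} concern ultraproducts. To reach these from products we need exactness, and it turns out to be automatic.

\begin{theorem}\label{exactness}
Let $A$ be a nonzero $G$-algebra. If $\prod_n\Mat_n(A)$ has weak containment, then $G$ is exact.
\end{theorem}

For a discrete metric space $Y$ of bounded geometry, let $\C_u[Y]$ be the $*$-algebra of bounded operators on $\ell^2(Y)$ with finite propagation. We use the following result, which is the main theorem of \cite{DT} and Theorem E of \cite{FLZ}.

\begin{theorem}[Deng--Tian, Fu--Li--Zhang]\label{Roe}
The maximal $C^*$-norm on $\C_u[Y]$ equals the operator norm if and only if $Y$ has property A.\qed
\end{theorem}

\begin{proof}[Proof of Theorem \ref{exactness}]
A group is exact if its countable subgroups are. By Lemma \ref{perm}(i), we may therefore assume that $G$ is countably infinite. Give it a proper left-invariant metric, and write it as a strictly increasing union of nonempty finite sets $F_n$. Let $Y$ be the coarse disjoint union of the $F_n$.

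It is enough to show that $Y$ has property A. Indeed, restricting the positive definite kernels that witness this to the $F_n$ and taking pointwise limits gives property A for $G$, and hence exactness \cite{Oz}.

Let $\mathcal D\subseteq\C_u[Y]$ be the subalgebra of block-diagonal operators $T=(T_n)$, with $T_n\in\Mat_{F_n}$. Every element of $\C_u[Y]$ is the orthogonal sum of a finite matrix and an element of $\mathcal D$. By Theorem \ref{Roe}, it remains to show that $\|T\|_{\max}\le\|T\|$ for self-adjoint $T\in\mathcal D$.

The algebra $\Pp=\prod_n\Mat_{F_n}(A)$ has weak containment by Lemma \ref{perm}(ii). Let $\widetilde A$ be the unitization of $A$, and put $\widetilde\Pp=\prod_n\Mat_{F_n}(\widetilde A)$. Choose a positive contraction $a\in A$ and a state $\phi$ on $\widetilde A$ with $\phi(a)=1$. Consider the unitaries
$V_n=\sum_{f\in F_n}\varepsilon_{ff}u_f\in\Mat_{F_n}(\widetilde A)[G]$.
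As $T$ has finite propagation, the elements $x_n=V_n^*(T_n\otimes a)V_n$ define an element $x\in\Pp[G]$. It satisfies $\|x\|_r=\sup_n\|x_n\|_r=\|T\|$.

In the other direction, define
\[
\Phi\colon\widetilde\Pp[G]\to\mathcal D,\qquad\Phi(y)_n=(\id\otimes\phi)\big((V_ny_nV_n^*)_1\big).
\]
The entries of $\Phi(y)$ are uniformly bounded, and the $(f,f')$ entry vanishes unless $f^{-1}f'$ is in the support of $y$. So $\Phi$ is well defined. It is unital, and $\Phi(x)=T$.

We claim that each $\Phi(y^*y)$ is a finite sum of squares of self-adjoint elements of $\mathcal D$. Let $E$ be the support of $y$, and write $y_nV_n^*=\sum_{k\in G}u_kz_{n,k}$. The matrix $z_{n,k}$ has norm at most $\sum_g\|y_g\|$, and its nonzero columns lie in $k^{-1}E$. We have
\[
\Phi(y^*y)_n=\sum_{k\in G}(\id\otimes\phi)(z_{n,k}^*z_{n,k}).
\]
Each set $k^{-1}E$ meets $l^{-1}E$ for at most $|E|^2$ values of $l$. So $G$ can be partitioned into finitely many classes, on each of which these sets are disjoint. The sum over one class is a direct sum of uniformly bounded positive blocks of uniformly bounded diameter. Its square root therefore lies in $\mathcal D$, which proves the claim.

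Consequently, for every state $\psi$ on the maximal completion of $\C_u[Y]$, the functional $\psi\circ\Phi$ is positive and unital on $\widetilde\Pp[G]$. Thus
\[
|\psi(T)|=|\psi(\Phi(x))|\le\|x\|_{\Pp\rtimes_{\max}G}=\|x\|_r=\|T\|.\qedhere
\]
\end{proof}

\section{Characterizing amenability by weak containment}\label{sec:main}

Here are our main results. In all of them $G$ is an arbitrary discrete group.

\begin{theorem}\label{main W}
Let $M$ be a $G$-von Neumann algebra.
\begin{enumerate}[(i)]
\item If $M\rtimes_{\max}G=M\rtimes_rG$, then $M$ is $W^*$-amenable. The converse holds if $G$ is exact.
\item If $M$ is not finite, then $M\rtimes_{\max}G=M\rtimes_rG$ if and only if $G$ is exact and $M$ is $W^*$-amenable.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main C}
For a $G$-algebra $A$, each of the following conditions implies the next:
\begin{enumerate}[(i)]
\item $\prod_n\Mat_n(A)$ has weak containment;
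\item $A_\U$ has weak containment;
\item $A^{**}$ has weak containment;
\item $A$ is amenable.
\end{enumerate}
If $A$ is unital or $G$ is exact, then all four are equivalent.
\end{theorem}

We deduce both from the following.

\begin{theorem}\label{main matrix}
Let $A$ be a nonzero $G$-algebra. Then $\prod_n\Mat_n(A)$ has weak containment if and only if $G$ is exact and $A$ is amenable.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main matrix}]
Put $\Pp=\prod_n\Mat_n(A)$, and assume first that it has weak containment. Then $G$ is exact by Theorem \ref{exactness}. Suppose that $A$ is not amenable, and let $E$ be given by Theorem \ref{gap} for $A^{**}$. Write the subgroup $H$ generated by $E$ as an increasing union of finite sets $F_n$. Apply Theorem \ref{gap} to each $F_n$, choosing strictly increasing matrix sizes $k_n$. By Lemma \ref{ultra}, the $H$-algebra $\prod_\U\Mat_{k_n}(A)$ fails weak containment. But it is a quotient of $\Pp$, so this contradicts Lemma \ref{perm}(i) and (iii).

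Conversely, assume that $G$ is exact and $A$ is amenable. Let $E$ be finite, and let $x=(x_n)\in\Pp[E]$ be a positive contraction in $\Pp\rtimes_rG$. We show that $x$ is positive in $\Pp\rtimes_{\max}G$.

Given $\epsilon>0$, take $\xi$ from Theorem \ref{known}(iii) for $A^{**}$. Put
\[
F=(\supp\xi)^{-1},\qquad\eta_f=\alpha_f(\xi(f^{-1})),\qquad\vartheta(g)=\sum_k\xi(k)^*\alpha_g(\xi(g^{-1}k)).
\]
Fix $n$ and write $B=\Mat_n(A)$. The matrix $c=[\eta_f^*\pi_F(x_n)_{ff'}\eta_{f'}]$ is a positive contraction in $\Mat_F(B^{**})$. Centrality of $\xi$ gives
\[
\sigma_F(c)=\sum_{g\in E}\vartheta(g)(x_n)_gu_g.
\]
Let $D=E\cup F^{-1}F$. On $B[D]$ and on its bidual $B^{**}[D]$, use the norm
\[
\|y\|'=\max\Big\{\max_{g\in E}\|y_g\|,\ |D|\max_{g\in D\setminus E}\|y_g\|\Big\}.
\]
Then $\|\sigma_F(c)-x_n\|'<\epsilon$. The positive contractions of $\Mat_F(B)$ form a convex set whose weak$^*$ closure contains $c$. By the Hahn--Banach theorem, one of them, say $c_n$, also satisfies $\|\sigma_F(c_n)-x_n\|'<\epsilon$.

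Since $F$ does not depend on $n$, the sequence $(c_n)$ is a positive element of $\Mat_F(\Pp)$. Its image under $\sigma_F$ is positive in $\Pp\rtimes_{\max}G$, and is within $(|E|+1)\epsilon$ of $x$. As $\epsilon$ was arbitrary, $x$ is positive in $\Pp\rtimes_{\max}G$.

Finally, let $y\in\Pp[G]$. By what we have just proved, $b^*(\|y\|_r^2-y^*y)b$ is positive in $\Pp\rtimes_{\max}G$ for all $b\in\Pp$. Letting $b$ run through an approximate unit gives $\|y\|_{\max}\le\|y\|_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main W}]
If $G$ is exact and $M$ is $W^*$-amenable, then $M$ has weak containment by Theorem \ref{known}(ii) and (iii).

Now assume that $M$ has weak containment. Its finite and properly infinite summands are invariant, and they have weak containment by Lemma \ref{perm}(ii). So we may treat them separately.

If $M$ is finite, the centre-valued trace is an equivariant conditional expectation onto the centre $Z$. Hence $Z$ has weak containment. If $Z$ were not $W^*$-amenable, Lemma \ref{kesten} would give $a\in Z[G]$ with $\|a\|_r\le\frac12<\|\kappa(a)\|$, which is impossible. So $M$ is $W^*$-amenable.

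Suppose that $M$ is nonzero and properly infinite. Let $G$ act trivially on $\Bd(\ell^2)$. The invariant projection $1\otimes\varepsilon_{11}$ in $M\bar\otimes\Bd(\ell^2)$ is equivalent to the unit, and so is full. By Lemma \ref{perm}(iv), $M\bar\otimes\Bd(\ell^2)$ has weak containment. By Lemma \ref{perm}(ii), so does its block-diagonal subalgebra $\prod_n\Mat_n(M)$. Theorem \ref{main matrix} now shows that $G$ is exact and that $M$ is amenable, hence $W^*$-amenable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main C}]
We may assume $A\ne0$. If (i) holds, then $G$ is exact by Theorem \ref{exactness}. The ultrapower $A_\U$ is a quotient of the corner $\ell^\infty(\mathbb N,A)$ of $\prod_n\Mat_n(A)$, so (ii) follows from Lemma \ref{perm}. Proposition \ref{ultra to bidual} gives (ii)$\Rightarrow$(iii), and Theorem \ref{main W} gives (iii)$\Rightarrow$(iv).

If $A$ is unital, then (iv) implies that $G$ is exact, by Theorem \ref{known}(iv). So under either additional hypothesis, (iv) implies (i) by Theorem \ref{main matrix}.
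\end{proof}

Hulanicki's theorem for discrete groups is the case $M=\C$ of the next result.

\begin{corollary}
Let $G$ act on a factor $M$. Then $M\rtimes_{\max}G=M\rtimes_rG$ if and only if $G$ is amenable.
\end{corollary}

\begin{proof}
By Theorem \ref{known}(i), $M$ is $W^*$-amenable exactly when $G$ is amenable. Amenable groups are exact, so Theorem \ref{main W} applies.
\end{proof}

In \cite[Definition 4.13]{BEW}, a $G$-algebra $B$ is called \emph{commutant amenable} if, for every covariant representation $(\pi,u)$, there is a net of finitely supported positive type functions $\vartheta_i\colon G\to\pi(B)'$ with $\vartheta_i(1)\le1$ that tends to $1$ pointwise ultraweakly. Amenable $G$-algebras have this property. The converse was proved for commutative algebras in \cite[Theorem 5.3]{BEW}.

\begin{corollary}
Every commutant amenable $G$-von Neumann algebra is amenable.
\end{corollary}

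\begin{proof}
Let $M\neq0$ be commutant amenable. Then $M$ has weak containment and $G$ is exact, by \cite[Proposition 4.16 and Theorem 6.1]{BEW}. Apply Theorem \ref{main W} and Theorem \ref{known}(iii).
\end{proof}

\begin{remark}
The hypothesis in the last sentence of Theorem \ref{main C} cannot be dropped, and neither can exactness in the converse part of Theorem \ref{main W}(i). The $G$-algebra $c_0(G)$ is always amenable. If $G$ is countable and not exact, its bidual $\ell^\infty(G)$ fails weak containment by Theorem \ref{Roe}. We have not determined whether a non-exact group can act with weak containment on a nonzero finite von Neumann algebra.
\end{remark}

\end{document}
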